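\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[centering,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fld}{\Bbbk}
\newcommand{\AR}{\mathcal{A}}
\newcommand{\BR}{\mathcal{B}}

\title{A short proof of $p$-anisotropy on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adiprasito, Hou, Kiyohara, Koizumi and Stephenson that, in characteristic $p$, the Gorensteinified face ring of a simplicial cycle is $pm$-anisotropic for parameters on the moment curve. It uses only Lagrange interpolation and one derivative of a Vandermonde determinant, and it needs no hypothesis on links. The same computation shows that in characteristic two the sum of the variables is a Lefschetz element for these parameters.
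\end{abstract}

\maketitle

\section{Introduction}

Anisotropy asks that powers of nonzero elements of a graded algebra do not vanish before their degree forces them to. Papadakis and Petrotou \cite{PP} brought this notion to face rings, following Adiprasito's work on biased pairings \cite{AHL}. It yields Lefschetz theorems where no convexity is available. The basic result is the following, where $\BR^*(\mu)$ is the Gorenstein quotient of an Artinian reduction of the face ring of $\mu$.

\begin{mthm}[\cite{PP,APP}]
Let $\mu$ be a simplicial $(d-1)$-cycle over a field of characteristic two. After extending the field, one can choose the Artinian reduction so that $u^2\neq0$ for all nonzero $u\in\BR^k(\mu)$ with $2k\le d$.
\end{mthm}

Adiprasito, Hou, Kiyohara, Koizumi and Stephenson \cite[Theorem~1.1]{AHKKS} extended this to every positive characteristic, with the vertices placed on the moment curve. Their statement assumes that
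\begin{itemize}
\item[$(*)$] $\tilde H_{d-1-|\tau|}(\operatorname{lk}_\tau|\mu|,\fld)\cong\fld$ for each face $\tau$ of the support $|\mu|$ with $0<|\tau|<d$.
\end{itemize}
They remark that $(*)$ can be removed, and refer elsewhere for the details. We prove their theorem, with the same field extension and the same parameters, by an argument in which $(*)$ plays no role.

\begin{thm}[$pm$-anisotropy on the moment curve]\label{thm:main}
Let $\fld$ be any field of characteristic $p>0$, and let $\mu$ be any nonzero simplicial $(d-1)$-cycle over $\fld$, with vertices $1,\dots,n$. Over the rational function field $K=\fld(t_1,\dots,t_n)$, form $\BR^*(\mu)$ using the linear system of parameters
\[\theta_j=t_1^jX_1+\dots+t_n^jX_n,\qquad 1\le j\le d.\]
If $m$ is a positive integer and $u\in\BR^k(\mu)$ is nonzero with $pmk\le d$, then $u^{pm}\neq0$.
\end{thm}

The idea of differentiating the degree of a power is due to \cite{PP}. Our choice of derivative, and its reduction to a Vandermonde determinant, come from \cite{AHKKS}. There, as in \cite{APP} and the exposition \cite{Katz}, the element $u$ is first rewritten so that only one facet contributes to the derivative. In \cite{AHKKS} this rewriting rests on a lemma about annihilators, whose proof uses the cone lemma, the cohomology of links and $(*)$. We omit that step altogether. The derivative of the Vandermonde determinant can be evaluated exactly (Lemma~\ref{lem:vdm}), and the contributions of all facets then add up to the formula for another degree.

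The outcome, Proposition~\ref{prp:id}, is a moment curve analogue of the differential identities of \cite{PP,APP,KX,KLS}. For generic parameters and arbitrary $p$, such identities were proved by Karu, Larson and Stapledon \cite{KLS} using invariant theory. They have since been explained by the action of Frobenius on free resolutions \cite{AKOPP,Po}. The anisotropy theorems deduced in \cite{KLS,AKOPP} require algebraically independent coefficients, and we use none of these results.

A small variation of the proof gives a stronger conclusion. For pseudomanifolds with generic parameters it is \cite[Theorem~1.4]{KLS}.

\begin{thm}\label{thm:lef}
In the setting of Theorem~\ref{thm:main}, let $\ell=X_1+\dots+X_n$. Then $\ell^{d-pk}u^p\ne0$ for all nonzero $u\in\BR^k(\mu)$ with $pk\le d$. In particular, if $p=2$ and $2k\le d$, then multiplication by $\ell^{d-2k}$ is an isomorphism $\BR^k(\mu)\to\BR^{d-k}(\mu)$.
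\end{thm}

Section~\ref{sec:prelim} fixes notation and derives a formula for the degree map. Section~\ref{sec:vdm} contains the determinant lemma, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:lef} proves Theorem~\ref{thm:lef}, and Section~\ref{sec:open} records what remains open.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of Theorem~\ref{thm:main}, and work in the rescaled variables $x_i=t_iX_i$, so that
\[\theta_j=t_1^{j-1}x_1+\dots+t_n^{j-1}x_n.\]
Sets of vertices are listed in some order, and $\tau\sigma$ is the concatenation of two disjoint lists. We write $x_\sigma=\prod_{i\in\sigma}x_i$ and
\[V_\sigma=\det\big(t_i^{\,j}\big)_{0\le j<|\sigma|,\ i\in\sigma}=\prod_{i\text{ before }j\text{ in }\sigma}(t_j-t_i),\qquad V_\emptyset=1.\]
For $|F|=d$, let $\mu_F\in\fld$ be the oriented coefficient of $F$ in $\mu$, which is zero unless $F$ is a facet of $|\mu|$. Reordering $F$ changes $\mu_F$ and $V_F$ by the same sign. In the sums below each set is counted once, and its order does not matter. A sign $\pm$ depends only on $p$, $d$ and the sizes of the sets involved.

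\subsection{Gorensteinification}
Every maximal minor of the coefficient matrix of $\theta_1,\dots,\theta_d$ is nonzero, so these forms are a system of parameters for the face ring $K[|\mu|]$. Let $\AR^*$ be the quotient by them. The cycle $\mu$ defines the \textbf{degree map}, the linear functional $\deg\colon\AR^d\to K$ with
\[\deg(x_F)=\mu_F/V_F\qquad\text{for }|F|=d.\]
This is the usual normalization \cite{APP,AHKKS}, written in the variables $x_i$. We also apply $\deg$ to polynomials of degree $d$. The \textbf{Gorensteinification} is the graded algebra with components
\[\BR^k(\mu)=\AR^k\big/\{u\in\AR^k:\deg(uv)=0\text{ for all }v\in\AR^{d-k}\}.\]
By the following standard lemma, it is enough to test against squarefree monomials $v$.

\begin{lem}\label{lem:span}
Modulo $\theta_1,\dots,\theta_{d-1}$, every monomial of degree at most $d$ is a linear combination of squarefree monomials of the same degree.
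\end{lem}

\begin{proof}
Suppose the monomial has support $S$ and is divisible by $x_i^2$. Then $|S|\le d-1$, so $P(T)=\prod_{j\in S\setminus i}(T-t_j)$ has degree at most $d-2$. Hence $\sum_vP(t_v)x_v$ is a combination of $\theta_1,\dots,\theta_{d-1}$. It involves $x_i$ and no other variable from $S$, so we can use it to replace one factor $x_i$ by variables outside $S$. This enlarges the support, and we repeat.
\end{proof}

\subsection{Degree map}
For a set $F$ of $d$ vertices, let $z_F\in K^n$ be the point with coordinates
\[x_i(z_F)=\prod_{j\in F\setminus i}(t_j-t_i)^{-1}\quad\text{for }i\in F,\qquad x_i(z_F)=0\quad\text{for }i\notin F.\]
The next lemma is the moment curve case of Lee's formula \cite[Theorem~11]{Lee}; see also \cite{Brion,KX}. In this case it has a quick direct proof.

\begin{lem}\label{lem:deg}
For a list $\tau$ of at most $d$ vertices and a homogeneous polynomial $f$ of degree $d-|\tau|$,
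\[\deg(x_\tau f)=\pm V_\tau^{-1}\sum_\sigma\mu_{\tau\sigma}\,V_\sigma\,f(z_{\tau\sigma}),\]
where $\sigma$ runs over the sets of $d-|\tau|$ vertices disjoint from $\tau$.
\end{lem}

\begin{proof}
Let $|\tau\sigma|=d$ and $R=\prod_{i\in\tau,\,j\in\sigma}(t_j-t_i)$. Then $V_{\tau\sigma}=V_\tau V_\sigma R$ and $x_\tau(z_{\tau\sigma})^{-1}=(-1)^{\binom{|\tau|}2}V_\tau^2R$, so
\begin{equation}\label{eq:cancel}
V_{\tau\sigma}\,x_\tau(z_{\tau\sigma})=(-1)^{\binom{|\tau|}2}\,V_\sigma/V_\tau .
\end{equation}
Since $x_\tau(z_F)=0$ unless $F\supseteq\tau$, it suffices to show that $\deg$ equals the functional
\[L(g)=(-1)^{\binom d2}\sum_{|F|=d}\mu_F\,V_F\,g(z_F)\]
on polynomials $g$ of degree $d$. By \eqref{eq:cancel} with $\sigma=\emptyset$, the two agree on squarefree monomials. Comparing coefficients of $T^{d-1}$ in the Lagrange interpolation formula
\begin{equation}\label{eq:lagrange}
T^{j-1}=\sum_{i\in F}t_i^{j-1}\,x_i(z_F)\prod_{v\in F\setminus i}(t_v-T),\qquad 1\le j\le d,
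\end{equation}
gives $\theta_j(z_F)=0$ for $j<d$. So both functionals vanish on multiples of $\theta_1,\dots,\theta_{d-1}$, and they are equal by Lemma~\ref{lem:span}.
\end{proof}

\begin{rem}
The existence of $\deg$ is part of the standard setup, but it can also be read off from $L$. Clearly $L$ vanishes on monomials whose support is not a face. By \eqref{eq:lagrange} we have $\theta_d(z_F)=(-1)^{d-1}$. So for $|\tau|=d-1$, equation \eqref{eq:cancel} gives $L(\theta_dx_\tau)=\pm V_\tau^{-1}\sum_v\mu_{\tau v}$, which is zero because $\mu$ is a cycle. By Lemma~\ref{lem:span}, $L$ vanishes on all multiples of $\theta_d$, and so descends to $\AR^d$.
\end{rem}

\section{Lemma on Vandermonde determinants}\label{sec:vdm}

For a set $\xi$ of vertices, let $\partial_\xi=\prod_{i\in\xi}\partial/\partial t_i$. This operator on $K$ commutes with multiplication by $p$-th powers, and by functions that do not involve any $t_i$ with $i\in\xi$.

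\begin{lem}\label{lem:vdm}
Let $|\xi|=(p-1)k$. There is a nonzero $W_\xi\in K$ such that
\[\partial_\xi V_{\xi\sigma}=W_\xi\,V_\sigma^{\,p}\]
for every list $\sigma$ of $k$ vertices disjoint from $\xi$.
\end{lem}

\begin{proof}
The variable $t_i$ occurs only in column $i$ of the matrix $(t_i^{\,j})_{0\le j<pk,\ i\in\xi\sigma}$. So $\partial_\xi$ acts on the determinant by differentiating each column indexed by $\xi$. These columns then vanish in the $k$ rows with $p\mid j$. Moving those rows to the bottom gives a block triangular matrix, whence
\[\partial_\xi V_{\xi\sigma}=\pm\det\big(j\,t_i^{\,j-1}\big)_{p\nmid j,\ i\in\xi}\ \cdot\ \det\big(t_i^{\,j}\big)_{p\mid j,\ i\in\sigma}.\]
The second determinant is $V_\sigma^{\,p}$. The first does not depend on $\sigma$. It is nonzero because the terms of its expansion are distinct monomials with coefficients $\pm\prod_{p\nmid j}j\ne0$.
\end{proof}

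\section{Establishing anisotropy}\label{sec:main}

Let $\varphi\colon K\to K$ be the field embedding that fixes $\fld$ and sends each $t_i$ to $t_i^p$. On $\mathbb F_p(t_1,\dots,t_n)$ it is the $p$-th power map.

\begin{prp}\label{prp:id}
Let $pk\le d$ and $|\tau|=d-k$. Write $\tau=\iota\xi$ with $|\iota|=d-pk$ and $|\xi|=(p-1)k$. There is a nonzero $c_\tau\in K$ such that, for every monomial $w=x_{i_1}\cdots x_{i_k}$,
\[\partial_\xi\deg(x_\iota w^p)=c_\tau\,\varphi\big(\deg(x_\tau w)\big).\]
\end{prp}

\begin{proof}
By Lemma~\ref{lem:deg},
\[\partial_\xi\deg(x_\iota w^p)=\pm V_\iota^{-1}\sum_G\mu_{\iota G}\,(\partial_\xi V_G)\,w(z_{\iota G})^p,\]
where $G$ runs over the sets of $pk$ vertices disjoint from $\iota$. We have $\partial_\xi V_G=0$ unless $G$ contains $\xi$. Writing the remaining sets as $G=\xi\sigma$ and applying Lemma~\ref{lem:vdm}, we obtain
\[\pm\frac{W_\xi}{V_\iota}\sum_\sigma\mu_{\tau\sigma}\big(V_\sigma\,w(z_{\tau\sigma})\big)^p
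=\pm\frac{W_\xi}{V_\iota}\,\varphi\Big(\sum_\sigma\mu_{\tau\sigma}\,V_\sigma\,w(z_{\tau\sigma})\Big).\]
By Lemma~\ref{lem:deg} again, the last sum is $\pm V_\tau\deg(x_\tau w)$. Take $c_\tau=\pm W_\xi V_\tau^p/V_\iota$.
\end{proof}

\begin{lem}[$p$-anisotropy]\label{lem:p}
If $u\in\BR^k(\mu)$, $pk\le d$ and $u^p=0$, then $u=0$.
\end{lem}

\begin{proof}
Choose monomials $w_1,\dots,w_r$ that form a basis of $\BR^k(\mu)$. Let $M$ be the matrix with entries $M_{\tau a}=\deg(x_\tau w_a)$, where $|\tau|=d-k$. Its columns are linearly independent, by Lemma~\ref{lem:span} and the definition of $\BR^k(\mu)$. So $M$ has a nonzero $r\times r$ minor, and therefore so does $\varphi(M)$.

Write $u=\sum_a\lambda_aw_a$, so that $u^p=\sum_a\lambda_a^pw_a^p$. For each $\tau=\iota\xi$ as in Proposition~\ref{prp:id},
\[0=\partial_\xi\deg(x_\iota u^p)=\sum_a\lambda_a^p\,\partial_\xi\deg(x_\iota w_a^p)=c_\tau\sum_a\varphi(M_{\tau a})\,\lambda_a^p.\]
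Thus $(\lambda_1^p,\dots,\lambda_r^p)$ lies in the kernel of $\varphi(M)$, and all $\lambda_a$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j\in\{1,\dots,m\}$ be maximal with $u^j\ne0$. Since $pjk\le d$, Lemma~\ref{lem:p} gives $u^{pj}\neq0$. As $pj\ge j+1$, also $u^{j+1}\ne0$. Hence $j=m$, and $u^{pm}\neq0$.
\end{proof}

\section{Application to the Lefschetz property}\label{sec:lef}

\begin{proof}[Proof of Theorem~\ref{thm:lef}]
Write $t_F=\prod_{i\in F}t_i$. Since $\ell=\sum_ix_i/t_i$, setting $j=1$ and $T=0$ in \eqref{eq:lagrange} gives $\ell(z_F)=t_F^{-1}$. We first show that, for nonzero $u\in\BR^k(\mu)$,
\begin{equation}\label{eq:e}
\ell^eu^p\ne0\qquad\text{whenever }0\le e<p\text{ and }pk+e\le d.
\end{equation}
Split each $\tau$ of size $d-k$ as $\iota\xi$, now with $|\iota|=d-pk-e$ and $|\xi|=(p-1)k+e$. For a monomial $w$ of degree $k$, Lemma~\ref{lem:deg} gives
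\[\deg(x_\iota\ell^ew^p)=\pm\,t_\iota^{-e}V_\iota^{-1}\sum_G\mu_{\iota G}\,\big(t_G^{-e}V_G\big)\,w(z_{\iota G})^p,
\qquad t_G^{-e}V_G=\det\big(t_i^{\,j}\big)_{-e\le j<pk,\ i\in G}.\]
The multiples of $p$ in the range $-e\le j<pk$ are still $0,p,\dots,(k-1)p$. So the block decomposition in Lemma~\ref{lem:vdm} shows that $\partial_\xi(t_{\xi\sigma}^{-e}V_{\xi\sigma})$ is $V_\sigma^{\,p}$ times a nonzero factor independent of $\sigma$. As in Proposition~\ref{prp:id}, it follows that $\partial_\xi\deg(x_\iota\ell^ew^p)$ is $\varphi(\deg(x_\tau w))$ times a nonzero factor independent of $w$. The proof of Lemma~\ref{lem:p}, with $\ell^eu^p$ in place of $u^p$, now gives \eqref{eq:e}.

We pass to higher powers of $\ell$ by division with remainder, as in \cite{KLS,AKOPP}. Write $d-pk=pq+e$ with $0\le e<p$. By \eqref{eq:e} with exponent one, multiplication by $\ell$ is injective on $\BR^j(\mu)$ whenever $pj<d$. Hence $\ell^qu\neq0$, and \eqref{eq:e} applied to this element gives $\ell^{d-pk}u^p=\ell^e(\ell^qu)^p\ne0$.

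For $p=2$, it follows that multiplication by $\ell^{d-2k}$ is injective on $\BR^k(\mu)$. It is an isomorphism because $\BR^k(\mu)$ and $\BR^{d-k}(\mu)$ are dual to each other.
\end{proof}

\section{Open problems}\label{sec:open}

Conjecture~6.1 of \cite{AHKKS} asks for $u^2\neq0$ in all degrees $k\le d/2$ when $p$ is odd. The argument above reaches only $k\le d/p$. For $d=2k$, Lemma~\ref{lem:deg} does put the relevant quadratic form in an explicit shape, in any characteristic:
\[\deg(u^2)=\pm\sum_F\mu_F\,V_F\,u(z_F)^2 .\]
We do not know whether this form is always anisotropic on $\BR^k(\mu)$ for odd $p$.

\end{document}
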